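\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\numberwithin{equation}{section}

\title[Strong diamagnetism and the Robin condition]{Strong diamagnetism under a Robin condition and rigidity of the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the ground state energy of the planar magnetic Laplacian with an attractive Robin condition increases with the field. On a simply connected $C^2$ domain other than a disc, it increases at every field strength once the Robin parameter is sufficiently negative. This fails for some convex $C^{1,1}$ domains. On a disc, the exact threshold between monotonicity and oscillation is zero energy. At large fields, positive energy implies monotonicity on every simply connected $C^1$ domain.
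\end{abstract}
\maketitle

\section{Introduction}

Kachmar \cite{Ka} showed that an attractive Robin condition weakens diamagnetism. Kachmar and Sundqvist \cite{KS} then found that, on a disc, it can make the ground state energy oscillate with the field, as in the Little--Parks experiment. Two questions follow. On which domains do these oscillations occur, and at which energies? We answer the first for strong coupling on simply connected $C^2$ domains. We answer the second for all parameters on the disc, and show that the same threshold guarantees monotonicity at large fields on other domains.

Throughout, $\Omega\subset\R^2$ is a bounded domain whose boundary is at least $C^1$, with outward normal $\nu$. Let $\Ab_0(x)=\frac12(-x_2,x_1)$ and $\Pi=-i\nabla-b\Ab_0$. For $b\geq0$ and $\beta\in\R$, put
\[
q_{b,\beta}(u)=\int_\Omega|\Pi u|^2\,dx+\beta\int_{\partial\Omega}|u|^2\,d\sigma,\qquad
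\lambda(b,\beta)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{q_{b,\beta}(u)}{\|u\|^2}.
\]
We write $\lambda'_\pm$ for the right and left derivatives in $b$. The corresponding energy of the half-plane is
\[
E(b,\beta)=b\,\Theta(\beta b^{-1/2})\quad(b>0),\qquad E(0,\beta)=-\beta^2\quad(\beta\leq0).
\]
Here $\Theta(g)$ is the infimum over $\xi\in\R$ of the lowest eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$, with the condition $f'(0)=gf(0)$. By \cite{DH,Ka06}, this infimum is attained at a unique point, $\Theta$ is smooth and increasing, and $\Theta(0)<1$.

\subsection{Rigidity of the disc}

By \cite{Ka}, a field with $|\beta|^{3/2}\lesssim b\ll\beta^2$ raises the energy by about $b^2/(4\beta^2)$ as $\beta\to-\infty$. For weaker fields, this shift is smaller than the remainder in that expansion. Our first theorem determines the shift and its derivative for all fields.

Let $\kappa$ be the curvature of $\partial\Omega$, positive for a disc, and let $\kappa_{\max}$ be its maximum.

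\begin{thm}\label{thm:rigid}
Suppose that $\partial\Omega$ is $C^2$ and that $\kappa$ is not identically equal to $\kappa_{\max}$ on any component of $\partial\Omega$. As $b+\beta^2\to\infty$, uniformly for $b>0$ and $\beta\leq0$,
\begin{align}
\lambda(b,\beta)-\lambda(0,\beta)&=(1+o(1))\big(E(b,\beta)+\beta^2\big),\label{eq:shift}\\
\lambda'_\pm(b,\beta)&=(1+o(1))\,\partial_bE(b,\beta).\label{eq:slope}
\end{align}
Moreover, $\partial_bE$ is positive and comparable to $b/(b+\beta^2)$. In particular, for all sufficiently negative $\beta$, the function $\lambda(\cdot,\beta)$ is strictly increasing on the whole of $[0,\infty)$.
\end{thm}

When $b=o(\beta^2)$, the right sides are asymptotic to $b^2/(4\beta^2)$ and $b/(2\beta^2)$, however small $b$ may be. For $\beta=0$ and smooth domains, \eqref{eq:slope} is due to Fournais and Helffer \cite{FH}.

On a disc, $\lambda(\cdot,\beta)$ fails to be increasing for every sufficiently negative $\beta$ \cite{KS}. Hence that counterexample is the only one of its kind.

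\begin{cor}
A simply connected $C^2$ domain is a disc if and only if $\lambda(\cdot,\beta_j)$ fails to be increasing along some sequence $\beta_j\to-\infty$.
\end{cor}

Continuity of the curvature cannot be replaced by boundedness.

\begin{thm}\label{thm:flex}
Let $\Omega_0$ be a smooth convex domain with positive curvature. Every $C^1$ neighborhood of $\Omega_0$ contains a uniformly convex $C^{1,1}$ domain $\Omega$ on which
\[
\lambda(b_j,\beta_j)>\lambda(2b_j,\beta_j)
\]
for some sequences $\beta_j\to-\infty$ and $b_j\to\pi/|\Omega|$.
\end{thm}

\subsection{The threshold at zero energy}

Two monotonicity results are known on the disc at all fields. L\'ena and Sundqvist \cite{LS} treated $\beta=0$, proving a conjecture of Helffer and L\'ena \cite{HL}. Helffer and Nicoleau \cite{HN} treated the lowest magnetic Steklov eigenvalue, which describes the curve $\lambda(b,\beta)=0$. The next theorem shows that this curve separates the behavior found in \cite{LS} from the one found in \cite{KS}.

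\begin{thm}\label{thm:disc}
Let $\Omega$ be a disc, $b>0$ and $\beta\in\R$.
\begin{enumerate}
\item If $\lambda(b,\beta)>0$, then $\lambda'_+(b,\beta)>0$. If $\lambda(b,\beta)=0$, then $\lambda'_+(b,\beta)\geq0$.
\item If the eigenvalue $\lambda(b,\beta)$ is not simple, then it is double and
$\operatorname{sign}\lambda'_+(b,\beta)=\operatorname{sign}\lambda(b,\beta)$.
\item For every $\eta<1$, there are parameters $(b_n,\beta_n)$, with $b_n\to\infty$, at which the lowest eigenvalue is double and equals $\eta b_n$.
\end{enumerate}
\end{thm}

On other domains, the slope is controlled by the isoperimetric ratio
$\iota=4\pi|\Omega|/|\partial\Omega|^2\leq1$.

\begin{thm}\label{thm:C1}
Let $\Omega$ be simply connected with $C^1$ boundary, and let $K>0$. As $b\to\infty$, uniformly for $g\in[-K,0]$,
\begin{equation}\label{eq:C1}
\lambda'_+(b,g\sqrt b)\geq\Theta(g)-\frac{\Theta'(g)}2\Big(g+\iota\sqrt{\Theta(g)+g^2}\Big)-o(1).
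\end{equation}
Furthermore, there is $b_0$ such that $\lambda'_+(b,\beta)>0$ whenever $b\geq b_0$, $\beta\leq0$ and $\lambda(b,\beta)>0$.
\end{thm}

By Theorem~\ref{thm:disc}, the last hypothesis cannot be relaxed to $\lambda>-\varepsilon b$ in this class of domains, for any $\varepsilon>0$.

\begin{rem}
We do not prove that one may take $b_0=0$. For $\beta=0$ this is a question asked in \cite{LS}, and we leave it open even for convex domains.
\end{rem}

For $\beta\leq0$ we use the notation
\[
\gamma=-\beta,\qquad k=(b+\gamma^2)^{1/2},\qquad d(x)=\operatorname{dist}(x,\partial\Omega),
\]
and we often write $q$, $\lambda$ and $E$ without their arguments. The letters $c$ and $C$ denote positive constants independent of $b$ and $\beta$. Ground states on $\Omega$ are normalized in $L^2$.

Section~\ref{sec:models} treats the half-line and the disc, and contains the proof of Theorem~\ref{thm:disc}. Section~\ref{sec:boundary} gives estimates on ground states which are uniform in $b/k^2\in[0,1]$. Theorems~\ref{thm:rigid} and \ref{thm:C1} are proved in Section~\ref{sec:field}, and Theorem~\ref{thm:flex} in Section~\ref{sec:flex}.

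\section{Analysis of two model operators}\label{sec:models}

\subsection{The half-line}

Let $\beta\leq0$ and $k>0$. For $b>0$, choose the minimizing momentum $\xi$ and the positive ground state $f$, so that
\[
-f''+p^2f=Ef,\qquad p(t)=bt-\xi,\qquad f(0)=1,\quad f'(0)=-\gamma.
\]
For $b=0$, take $\xi=0$ and $f=e^{-\gamma t}$. Define $\omega=b-E$ and
\[
\psi(t)=\int_t^\infty pf^2,\qquad s=\frac{2\psi}{f^2},\qquad P=\frac{f^2}2-\psi,\qquad G=ff'+2p\psi,
\]
\[
N=\int_0^\infty f^2,\qquad M=-\frac1N\int_0^\infty G.
\]
For $b=0$ we have $M=\gamma$. The equation for $f$ gives
\begin{equation}\label{eq:G'}
G'=f'^2-p^2f^2-Ef^2+2b\psi.
\end{equation}

\begin{lem}\label{lem:1D}
The following hold, with absolute constants $c$ and $C$.
\begin{enumerate}
\item $\omega\geq ck^2$, $\ \xi^2=E+\gamma^2$, $\ 0\leq\xi\leq k$, $\ |f'|\leq(\gamma+bt)f$, and
\[
e^{-\gamma t-bt^2/2}\leq f(t)\leq\min\big(e^{-\gamma t},Ce^{-ckt}\big).
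\]
\item $s(0)=0$ and $0\leq s\leq1$. For each $T>0$ there is $c_T>0$ with $P\geq c_T$ on $[0,T/k]$.
\item $|G|\leq4kf^2$ and $ck\leq M\leq4k$.
\item For every locally absolutely continuous $w$ on $[0,\infty)$,
\begin{equation}\label{eq:Hardy}
\int_0^\infty f^2|w-w(0)|^2\leq\frac{16}\omega\int_0^\infty P|w'|^2.
\end{equation}
\item If $b>0$, then $b\int_0^\infty(1-s^2)f^2=\xi$ and $2N(\gamma+\xi)>1$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1. The profile.}
We have $E\leq\Theta(0)b$. For $\gamma>0$, the trial function $e^{-\gamma t}$ with momentum $b/(2\gamma)$ gives
\begin{equation}\label{eq:Eup}
E\leq-\gamma^2+b^2/(4\gamma^2).
\end{equation}
Using the first bound for $b\geq\gamma^2$ and the second otherwise, we get $\omega\geq ck^2$.

Minimality in $\xi$ gives $\psi(0)=0$. Since $p$ is nondecreasing, it follows that $\psi\geq0$ and $\xi\geq0$. Differentiation and decay at infinity give the first integral
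\[
f'^2-p^2f^2+Ef^2=2b\psi.
\]
Hence $\xi^2=E+\gamma^2\leq k^2$ and $(\log f)''=-bs$.

Put $h=f'+pf$. Then
\[
h'=ph+\omega f,\qquad P'=fh,\qquad P''=h^2+\omega f^2.
\]
Thus $P$ is convex and tends to zero. Consequently $h\leq0$ and
\begin{equation}\label{eq:Plow}
P(t)\geq\omega\int_t^\infty(\tau-t)f(\tau)^2\,d\tau>0.
\end{equation}
In particular $s<1$, and so $-\gamma-bt\leq f'/f\leq\min(-\gamma,-p)$. Since $\gamma^2\geq k^2/2$ or $b\geq k^2/2$, this proves (1). Then (2) follows from \eqref{eq:Plow}.

{\bf Step 2. Proof of (3) and (5).}
Since $(h/f)'=b(1-s)$, we have $|h|\leq(\gamma+\xi)f\leq2kf$. The first inequality is strict for $b,t>0$. Integrating $P'=fh$ gives $2N(\gamma+\xi)>1$ when $b>0$. The rest of (5) follows from
$(sff'+pf^2)'=b(1-s^2)f^2$.

Write $G=fh-2pP$. Where $p\leq0$, we have $2|p|P\leq kf^2$. Where $p>0$, the bound $f'/f\leq-p$ gives $P\leq2k\int_t^\infty f^2\leq kf^2/p$. Hence $|G|\leq4kf^2$.

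For $b>0$, the zero of $p$ is $t_0=N^{-1}\int tf^2\leq C/k$. We have $G\leq0$ on $[0,t_0]$ and $G\leq P'$ on $[t_0,\infty)$. So $-\int G\geq P(t_0)\geq c$, which proves (3).

{\bf Step 3. Proof of (4).}
A direct computation gives
\[
(h^2-\omega P)''=(h'+ph)^2+(\omega+2b)h^2.
\]
Decay at infinity yields $h^2\geq\omega P$, and therefore $-P'\geq f\sqrt{\omega P}$. As $f$ is nonincreasing,
\[
\int_t^\infty f^2\leq2f(t)\sqrt{P(t)/\omega},\qquad
\int_0^t\frac1P\leq\frac2{f(t)\sqrt{\omega P(t)}}.
\]
By Muckenhoupt's criterion \cite{Mu}, the best constant in \eqref{eq:Hardy} is at most four times the supremum of the product of these two integrals.
\end{proof}

\begin{rem}\label{rem:var}
Let $\bar t$ and $V$ be the mean and variance of the measure $f^2dt/N$. For $b>0$, the relation $\psi(0)=0$ and the Feynman--Hellmann formula give
\begin{equation}\label{eq:FH}
E+\gamma^2=b^2\bar t^{\,2},\qquad
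\partial_bE=\frac2N\int_0^\infty tpf^2=2bV,\qquad
\partial_\beta E=\frac1N.
\end{equation}
By scaling, $k\bar t$ and $k^2V$ depend only on $b/k^2\in[0,1]$. They are positive and continuous there, with values $\frac12$ and $\frac14$ at $0$. Continuity at $0$ follows from Lemma~\ref{lem:1D}(1), and elsewhere from the smoothness of $\Theta$.
\end{rem}

\subsection{The disc}

As in \cite{HL,HN,LS}, we use the contiguous relations for Kummer's function. The additional ingredient is concavity in the energy, applied over a step of length $2b$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
{\bf Step 1. Separation of variables.}
By scaling, take the unit disc. Put $x=b/2$ and write the energy as $\lambda=(1-2a)b$. The angular momentum $n$ has radial potential $(n/r-xr)^2$, so negative $n$ never give ground states. For $n\geq0$, the regular solution is
\[
f_n(r)=r^ne^{-xr^2/2}F_n(xr^2),\qquad F_n={}_1F_1(a;n+1;\cdot).
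\]
Set $y_n(x,a)=xF_n'(x)/F_n(x)$ and
\[
\Lambda_n(x,a)=f_n'(1)/f_n(1)=n-x+2y_n.
\]
Primes on $y_n$ and $\Lambda_n$ denote derivatives in $x$ at fixed $a$. Kummer's equation and the relation $nF_{n-1}=nF_n+xF_n'$ give
\begin{gather}
xy_n'=(x-n)y_n+ax-y_n^2,\label{eq:Ric}\\
\delta_n:=\Lambda_{n-1}-\Lambda_n=\frac{2xy_n'}{n+y_n}-1\qquad(n\geq1).\label{eq:delta}
\end{gather}

Take $\lambda=\lambda(b,\beta)$. This lies below the Dirichlet spectrum, so each $f_n$ is positive on $(0,1]$. In particular $n+y_n>0$ for $n\geq1$. Testing the form with $f_ne^{in\theta}$ gives $\Lambda_n+\beta\geq0$, with equality exactly when $n$ carries a ground state. Call such an $n$ \emph{active}. An active $n\geq1$ satisfies $\delta_n\geq0$.

The derivative $\lambda_+'$ is the least slope of an active eigenvalue branch. The branch $n=0$ has positive slope, because its potential is $b^2r^2/4$.

If $a\leq0$, only $n=0$ is active. Indeed, $(x^{n+1}e^{-x}F_n')'=ax^ne^{-x}F_n$ gives $y_n\leq0$. Differentiating \eqref{eq:Ric} then gives
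\[
(x^{n+1}e^{-x}F_n^2y_n')'=x^ne^{-x}F_n^2(y_n+a)\leq0.
\]
So $y_n'\leq0$ and $\delta_n<0$. From now on $a>0$, and hence $y_n>0$.

{\bf Step 2. A formula for the slope.}
Let $n\geq1$ be active and write $y=y_n$. We have
\begin{equation}\label{eq:DtN}
\Lambda_n=\min_{v(1)=1}\int_0^1\Big(|v'|^2+\big((n/r-xr)^2-2x(1-2a)\big)|v|^2\Big)r\,dr.
\end{equation}
This is a minimum of increasing affine functions of $a$, and different values of $a$ have different minimizers. So $\partial_a\Lambda_n>0$, and $y$ is strictly concave in $a$. The relation $a\,{}_1F_1(a+1;n+1;x)=aF_n+xF_n'$ gives
$y(x,a+1)-y(x,a)=xy'/(a+y)$. Therefore
\[
\varrho:=\frac{\partial_ay}x-\frac{y'}{a+y}>0.
\]

Differentiate $\Lambda_n+\beta=0$ along the branch. Its slope has the sign of the derivative of $\Lambda_n$ in $x$ at fixed $\lambda$. Since $a=\frac12-\frac\lambda{4x}$, that derivative is
\begin{equation}\label{eq:key}
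\begin{aligned}
2y'-1+(1-2a)\frac{\partial_ay}x
&=\frac{(2y+1)y'}{a+y}-1+(1-2a)\varrho\\
&=\frac{y(n+y)}{x(a+y)}\,\delta_n+\frac\lambda b\,\varrho.
\end{aligned}
\end{equation}
The last equality uses \eqref{eq:Ric} and \eqref{eq:delta}. As $\delta_n\geq0$, this proves (1).

{\bf Step 3. The crossings.}
Now fix $a>0$ and let $x$ vary, with $\lambda=2x(1-2a)$. Equation \eqref{eq:Ric} reads $2x\Lambda_n'=(x-n)^2-\Lambda_n^2-\lambda$. Hence
\[
2x\delta_n'+(\Lambda_{n-1}+\Lambda_n)\delta_n=2(x-n)+1,\qquad\delta_n(0)=-1.
\]
After multiplication by a positive integrating factor, $\delta_n$ decreases up to $x=n-\frac12$ and increases afterwards. It cannot stay negative: since $\Lambda_n\sim x$ at infinity, the equation would then give $\liminf\delta_n'\geq1$. So $\delta_n$ has exactly one zero $x_n>n-\frac12$, where it becomes positive.

Formula \eqref{eq:delta} can be rewritten as
\[
2(n+y_n)\delta_n=(x-n)(x-n+1)-\Lambda_n^2-\Lambda_n-\lambda.
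\]
At a crossing, this is the Robin form of Saint-James's identity (see \cite{HL}). At $x=x_{n+1}$, subtracting the same formula for $n+1$ gives $(n+y_n)\delta_n=x-n>0$. Thus $x_n<x_{n+1}$.

It follows that $\min_l\Lambda_l$ is attained exactly at $n-1$ and $n$ when $x=x_n$, and at a single index for all other $x$. At $x_n$ we have $\delta_n=0$, so \eqref{eq:key} and (1) prove (2). Finally, take $b_n=2x_n$ and $\beta_n=-\Lambda_n(x_n,a)$. By \eqref{eq:DtN}, $\lambda(b_n,\beta_n)=(1-2a)b_n$, which proves (3).
\end{proof}

\section{Analysis of the ground states near the boundary}\label{sec:boundary}

In the rest of the paper, $\beta\leq0$ and $k$ is large. For $u\in H^1(\Omega)$, let $j=\operatorname{Re}(\bar u\,\Pi u)$ be its current. If $u$ is a ground state and $F$ is a complex Lipschitz function, testing the equation with $|F|^2u$ gives
\begin{equation}\label{eq:gs}
0\leq q(Fu)-\lambda\|Fu\|^2=\int_\Omega\Big(|\nabla F|^2|u|^2+2\operatorname{Im}(\bar F\nabla F)\cdot j\Big)dx.
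\end{equation}
The equation also gives $\int j\cdot\nabla\varphi=0$ for real Lipschitz $\varphi$. By analytic perturbation theory, $\lambda'_+$ and $\lambda'_-$ are the minimum and maximum, over ground states, of
\[
\mathcal D(u)=-2\int_\Omega\Ab_0\cdot j\,dx.
\]

\subsection{Boundary coordinates}

Suppose that $\partial\Omega$ is $C^2$. Parametrize each component by arc length as $\mathbf r(\sigma)$, with $\Omega$ on the left. Fix $\delta_0$ such that $\delta_0\sup|\kappa|\leq\frac12$ and $(\sigma,t)\mapsto\mathbf r(\sigma)-t\nu(\sigma)$ is a $C^1$ diffeomorphism for $0\leq t\leq\delta_0$. In this collar, $t=d$ is a $C^2$ function and $dx=(1-\kappa t)\,d\sigma\,dt$. Over any proper arc, and for any constant $\tau$, the field $\Ab_0$ differs by a gradient from
\begin{equation}\label{eq:gauge}
(\tau-t+\kappa t^2/2)\nabla\sigma.
\end{equation}
We write $\chi(t)$ for a smooth cutoff with values in $[0,1]$, supported in the collar under consideration and equal to $1$ on its outer half.

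\subsection{A weighted diamagnetic identity}

The next lemma is a weighted form of the commutator argument behind the bound $q(v)\geq b\|v\|^2$ on $H^1_0(\Omega)$ \cite{AHS}. We write $Z^\perp=(-Z_2,Z_1)$.

\begin{lem}\label{lem:id}
Let $u\in H^1(\Omega)$ and $R=|u|$. Put $J=j/R$ where $R>0$, and $J=0$ elsewhere. Let $S$ be a real Lipschitz function vanishing on $\partial\Omega$, and let $Z=S\nabla R+\frac12R\nabla S$. Then
\begin{equation}\label{eq:id}
q_{b,\beta}(u)=q_{0,\beta}(R)+\int_\Omega\big(bSR^2-|Z|^2\big)dx+\int_\Omega|J-Z^\perp|^2dx.
\end{equation}
\end{lem}

\begin{proof}
For smooth $u$, we have $\curl j=2\operatorname{Im}(\overline{\Pi_1u}\,\Pi_2u)-bR^2$. Multiply by $S$ and integrate by parts. By density, for all $u\in H^1(\Omega)$,
\[
b\int SR^2=\int\Big(2S\operatorname{Im}(\overline{\Pi_1u}\,\Pi_2u)+(\nabla S)^\perp\cdot j\Big).
\]
Where $R>0$, we have $\Pi u=(J-i\nabla R)u/R$, while $\Pi u=0$ almost everywhere on $\{R=0\}$. So the right side equals $2\int Z^\perp\cdot J$, and $|\Pi u|^2=|\nabla R|^2+|J|^2$. Completing the square gives \eqref{eq:id}.
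\end{proof}

Suppose that $u$ is supported in the collar. Take $S=s(t)$ on its support and write $R=f(t)w$. Then $Z=sf\nabla w-pR\nabla t$, and \eqref{eq:G'} gives
\[
|\nabla R|^2-|Z|^2+(bs-E)R^2=(1-s^2)f^2|\nabla w|^2+\partial_t(Gw^2).
\]
Integrate the last term by parts. Since $G(0)=\beta$, the boundary terms cancel:
\begin{equation}\label{eq:collar}
q(u)-E\|u\|^2=\int\Big((1-s^2)f^2|\nabla w|^2+|J-Z^\perp|^2\Big)dx+\iint\kappa Gw^2\,d\sigma\,dt.
\end{equation}
The same identity holds on a flat half-cylinder, with $\kappa=0$. Note that $(1-s^2)f^2\geq2P$.

\subsection{Two-term bounds for the energy}

The following estimates are versions of those in \cite{HM,Ka06,Ka}. We need them for $C^2$ boundaries and uniformly in $b/k^2\in[0,1]$.

\begin{pro}\label{pro:two}
Let $\partial\Omega$ be $C^2$. There are $C$ and $k_0$, depending only on $\delta_0$ and $\sup|\kappa|$, such that the following hold for $k\geq k_0$.
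\begin{enumerate}
\item If $u$ is supported in the collar, then
$q(u)\geq\int(E-M\kappa-C-Ckt)|u|^2dx$.
\item Let $\varphi(\sigma)$ be real, Lipschitz and supported in a proper arc, with $\int\varphi^2=1$. In the gauge \eqref{eq:gauge} with $\tau=0$, the function $v=\varphi\chi fe^{-i\xi\sigma}$ satisfies
\[
\frac{q(v)}{\|v\|^2}\leq E-M\int\kappa\varphi^2\,d\sigma+C\int\varphi'^2\,d\sigma+C.
\]
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{eq:collar}, $q(u)-E\|u\|^2\geq\iint(P|\partial_tw|^2+\kappa Gw^2)\,d\sigma\,dt$. Fix $\sigma$ and put $w_0=w(\sigma,0)$. The function $G+Mf^2$ has zero integral and is bounded by $8kf^2$. Hence, for large $k$,
\begin{align*}
\Big|\kappa\int(G+Mf^2)w^2\,dt\Big|
&\leq Ck\int f^2\big(2|w||w-w_0|+|w-w_0|^2\big)dt\\
&\leq\frac\omega{16}\int f^2|w-w_0|^2dt+C\int f^2w^2dt.
\end{align*}
By \eqref{eq:Hardy}, $q(u)-E\|u\|^2\geq-\iint(M\kappa+C)|u|^2d\sigma\,dt$. Returning to the measure $dx$ proves (1).

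For (2), expand
\[
\frac{(p-b\kappa t^2/2)^2}{1-\kappa t}=p^2+\kappa(tp^2-bt^2p)+O\big(1+(kt)^4\big).
\]
In $q(v)-E\|v\|^2$, the terms containing neither $\kappa$ nor $\varphi'$ cancel, up to exponentially small errors due to $\chi$. Since $\int t^2pf^2=2\int t\psi$, formula \eqref{eq:G'} shows that the coefficient of $\int\kappa\varphi^2$ is
\[
-\int_0^\infty\Big(t(f'^2-p^2f^2-Ef^2)+bt^2pf^2\Big)dt=-\int_0^\infty tG'\,dt=-MN.
\]
The other terms are at most $CN(1+\int\varphi'^2)$. Finally, $\|v\|^2=N(1+O(k^{-1}))$.
\end{proof}

Take $\varphi$ supported near a maximum of $\kappa$. This gives
\begin{equation}\label{eq:upper}
\lambda\leq E-M\kappa_{\max}+o(k).
\end{equation}
For a lower bound, fix $\varepsilon>0$ and then a small $\delta>0$. Use a quadratic partition of unity in $t$ at the scale $\delta$. Apply (1) to the outer part and $q(v)\geq b\|v\|^2$ to the inner part. For large $k$ and all $v\in H^1(\Omega)$, we get
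\begin{equation}\label{eq:lower}
q(v)\geq\int_\Omega\mathcal W|v|^2dx,\qquad
\mathcal W=\begin{cases}E-M\kappa(\sigma)-\varepsilon k&\text{if }d<\delta,\\ E+\omega/2&\text{if }d\geq\delta.\end{cases}
\end{equation}
In particular, $\lambda=E+O(k)$.

\subsection{Concentration of the ground states}

\begin{pro}\label{pro:conc}
Let $u$ be a ground state.
\begin{enumerate}
\item If $\partial\Omega$ is $C^1$ and $\lambda\leq b-c_0k^2$ for a fixed $c_0>0$, then
\begin{equation}\label{eq:Agmon}
\int_\Omega e^{ckd}\big(|u|^2+k^{-2}|\Pi u|^2\big)dx\leq C.
\end{equation}
\item If $\partial\Omega$ is $C^2$, then \eqref{eq:Agmon} holds. Moreover, for each neighborhood $U\subset\partial\Omega$ of $\{\kappa=\kappa_{\max}\}$,
\[
\int_{\{\sigma\notin U,\ t<\delta_0\}}|u|^2dx\leq Ce^{-c\sqrt k}.
\]
\end{enumerate}
\end{pro}

\begin{proof}
We use Agmon's method. Apply \eqref{eq:gs} with $F=\min(kd,1)e^{\alpha kd}$. Since $Fu\in H^1_0$, we get
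$(b-\lambda-\alpha^2k^2)\|Fu\|^2\leq Ck^2$. For small $\alpha$, this bounds the first term in \eqref{eq:Agmon}. The trace and diamagnetic inequalities give $q(v)\geq\frac12\|\Pi v\|^2-Ck^2\|v\|^2$. The second term is then bounded by \eqref{eq:gs} with $F=e^{\alpha kd}$.

In the $C^2$ case, the hypothesis of (1) follows from \eqref{eq:upper}. Choose $U'=\{\kappa>\kappa_{\max}-\varepsilon_0\}$ with closure in the interior of $U$, and let $\mathcal U=\{\sigma\in U',\ t<\delta_0\}$. For $\varepsilon$ small in \eqref{eq:lower}, we have $\mathcal W-\lambda\geq ck$ outside $\mathcal U$, and $\mathcal W-\lambda\geq-Ck$ everywhere. Let $\phi\geq0$ be Lipschitz, equal to $0$ on $\mathcal U$ and to $1$ on $\{\sigma\notin U,\ t<\delta_0\}$. With $F=e^{\alpha\sqrt k\phi}$ and $\alpha$ small, \eqref{eq:gs} and \eqref{eq:lower} give $\|Fu\|\leq C$.
\end{proof}

\section{Analysis of the field dependence}\label{sec:field}

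\subsection{Proof of Theorem~\ref{thm:rigid}}

Steps 1 and 4 adapt the gauge argument of \cite{FH}. For weak fields, that argument needs the energy shift with a small \emph{relative} error. Steps 2 and 3 provide it.

{\bf Step 1. Comparison of two fields.}
By hypothesis, $\{\kappa=\kappa_{\max}\}$ has a neighborhood $U$ whose closure meets each boundary component in a subset of a proper arc. Cutting off the gauge functions in \eqref{eq:gauge}, we obtain fields $\widehat\Ab_\tau=\Ab_0-\nabla\varphi_\tau$ on $\Omega$, for $\tau\in[0,1]$. They are uniformly bounded, and equal to \eqref{eq:gauge} on $\{\sigma\in U,\ t<\delta_0/2\}$.

If $u$ is a ground state at the field $b$, the trial function $e^{i(b'-b)\varphi_\tau}u$ gives
\begin{equation}\label{eq:compare}
\lambda(b',\beta)\leq\lambda(b,\beta)+(b'-b)\mathcal D(u)+(b'-b)^2\int_\Omega|\widehat\Ab_\tau|^2|u|^2dx.
\end{equation}
For $\tau=0$, the last integral is at most $Ck^{-2}$ by Proposition~\ref{pro:conc}.

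{\bf Step 2. The profile for weak fields.}
Suppose that $b/k^2\to0$, allowing $b=0$. Let $R=|u|$ and $X=\chi(t)\nabla t$. The field $X$ is $C^1$ and equals $-\nu$ on the boundary. Integration by parts, the diamagnetic inequality, \eqref{eq:upper} and \eqref{eq:Eup} give
\begin{equation}\label{eq:profile}
\|\nabla R+\gamma RX\|^2\leq q_{0,\beta}(R)+\gamma^2+C\gamma\leq\lambda+\gamma^2+C\gamma=o(\gamma^2).
\end{equation}
We claim that, for every continuous $\phi$ of polynomial growth,
\begin{equation}\label{eq:law}
\int_\Omega\phi(\gamma d)R^2dx\longrightarrow\bar\phi:=\int_0^\infty2e^{-2z}\phi(z)\,dz.
\end{equation}
By \eqref{eq:Agmon}, we may assume that $\phi$ is bounded. Put
\[
Y(z)=-\int_z^\infty e^{-2(z'-z)}\big(\phi(z')-\bar\phi\big)dz'.
\]
Then $Y$ and $Y'$ are bounded, $Y(0)=0$, and $Y'-2Y=\phi-\bar\phi$. By \eqref{eq:profile} and \eqref{eq:Agmon},
\[
0=\int_\Omega\Div\big(Y(\gamma d)R^2X\big)dx=\gamma\int_\Omega(Y'-2Y)(\gamma d)R^2dx+o(\gamma).
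\]
This proves \eqref{eq:law}.

{\bf Step 3. Proof of \eqref{eq:shift}.}
It suffices to consider sequences along which $b/k^2$ converges. If the limit is positive, then $E+\gamma^2\geq ck^2$. In that case \eqref{eq:shift} follows from $\lambda(b,\beta)=E+O(k)$ and $\lambda(0,\beta)=-\gamma^2+O(1+\gamma)$.

Suppose that the limit is zero. Apply \eqref{eq:compare} to the real ground state at field zero, for which $\mathcal D=0$, with $\tau=1/(2\gamma)$. Proposition~\ref{pro:conc} and \eqref{eq:law}, with $\phi=(z-\frac12)^2$, give
\[
\lambda(b,\beta)-\lambda(0,\beta)\leq\big(\tfrac14+o(1)\big)b^2/\gamma^2.
\]
For the converse, apply Lemma~\ref{lem:id} to a ground state at the field $b$, with $S=bt\chi(t)/\gamma$. Use \eqref{eq:profile} where $\gamma d$ is bounded, and \eqref{eq:Agmon} elsewhere. This gives
\[
Z=\frac b\gamma\Big(\big(\tfrac12-\gamma d\big)RX+o(1)\Big)\quad\text{in }L^2(\Omega).
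\]
Since $q_{0,\beta}(R)\geq\lambda(0,\beta)$, formulas \eqref{eq:id} and \eqref{eq:law} yield
\[
\lambda(b,\beta)-\lambda(0,\beta)\geq\int_\Omega(bSR^2-|Z|^2)\,dx=\big(\tfrac12-\tfrac14+o(1)\big)b^2/\gamma^2.
\]
By Remark~\ref{rem:var}, this proves \eqref{eq:shift}. Every error term carries the factor $b^2$, so no lower bound on $b$ is needed.

{\bf Step 4. Proof of \eqref{eq:slope}.}
Fix $\varepsilon\in(0,\frac12)$. Taking $b'=(1\pm\varepsilon)b$ and $\tau=0$ in \eqref{eq:compare}, we get
\[
\frac{\lambda((1+\varepsilon)b,\beta)-\lambda(b,\beta)}{\varepsilon b}-\frac{C\varepsilon b}{k^2}
\leq\mathcal D(u)\leq
\frac{\lambda(b,\beta)-\lambda((1-\varepsilon)b,\beta)}{\varepsilon b}+\frac{C\varepsilon b}{k^2}.
\]
By \eqref{eq:shift}, we may replace $\lambda$ by $E$ in both quotients, with an error $o(b/k^2)$. By Remark~\ref{rem:var}, $k^2\partial_bE/b$ is a positive continuous function of $b/k^2\in[0,1]$. Letting $k\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:slope}. Since $k\geq|\beta|$, the last assertion of the theorem follows.\qed

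\subsection{Proof of Theorem~\ref{thm:C1}}

Here a current may circulate around the whole boundary. We bound it by lowering the winding number by one, as in Bloch's argument on persistent currents \cite{Bo}. To reach the sharp threshold, we also adjust the modulus. Let $L=|\partial\Omega|$.

{\bf Step 1. Reduction to a cylinder.}
Fix a small $\varepsilon>0$ and a smooth field $\mathbf n(\sigma)$ with $|\mathbf n+\nu|\leq\varepsilon$. On a sufficiently thin collar, $\mathbf r(\sigma)+t\mathbf n(\sigma)$ defines $C^1$ coordinates whose differential is within $C\varepsilon$ of a rotation. Let $\tilde t=t(1+O(\varepsilon))$ be the integral of the Jacobian from $0$ to $t$. By Stokes' theorem, $\Ab_0$ differs on the collar by a gradient from
\[
(|\Omega|/L-\tilde t\,)\nabla\sigma.
\]
Let $q^\flat$ be the form on the flat half-cylinder with potential $(|\Omega|/L-t)\,d\sigma$.

Test $q$ with $\chi fe^{2\pi il\sigma/L}$, where $l\in\mathbb Z$ and $(2\pi l-b|\Omega|)/L$ is within $\pi/L$ of $-\xi$. For large $k$, this gives
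\begin{equation}\label{eq:C1up}
\lambda\leq E+C\varepsilon k^2.
\end{equation}
Thus \eqref{eq:Agmon} holds with constants independent of $\varepsilon$. It follows that, for any ground state $u$, the function $v=\chi u$ satisfies, on the cylinder,
\[
\|v\|^2=1+O(\varepsilon),\qquad q^\flat(v)-E\|v\|^2\leq C\varepsilon k^2.
\]

Apply \eqref{eq:collar} to $v$, with $\kappa=0$. By \eqref{eq:Hardy}, $\|R-w(\cdot,0)f\|\leq C\sqrt\varepsilon$. The $\sigma$ component of $Z^\perp$ is $pR-sf\partial_tw$. So Lemma~\ref{lem:1D}(2) gives
\[
\|J_\sigma-pR\|_{L^2(t\leq T/k)}\leq C_T\sqrt\varepsilon\,k.
\]
The region $t>T/k$ is controlled by \eqref{eq:Agmon}. Therefore, whenever $|\phi(t)|\leq1+kt$,
\begin{equation}\label{eq:moments}
\int_\Omega\chi^2\phi|u|^2=\frac1N\int_0^\infty\phi f^2+o_\varepsilon(1),\qquad
\frac1k\int_\Omega\chi^2\phi\,j\cdot\nabla\sigma=\frac1{kN}\int_0^\infty\phi pf^2+o_\varepsilon(1).
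\end{equation}
Here $o_\varepsilon(1)$ tends to zero, uniformly in $b/k^2$, when first $k\to\infty$ and then $\varepsilon\to0$.

{\bf Step 2. The circulating current.}
Put $I=\int_\Omega\chi^2j\cdot\nabla\sigma$. Since $j$ is orthogonal to gradients, \eqref{eq:Agmon}, \eqref{eq:moments} and \eqref{eq:FH} give
\begin{equation}\label{eq:DI}
\mathcal D(u)=\partial_bE-\frac{2|\Omega|}L\,I+o_\varepsilon(1).
\end{equation}
Let $\mu=2\pi/L$ and $\alpha(t)=\int_0^ts$, so that $0\leq\alpha\leq t$. Apply \eqref{eq:gs} with $F=\chi e^{\mu(\alpha-i\sigma)}$. We have $|F|^2=\chi^2(1+2\mu\alpha+O(t^2))$, and so \eqref{eq:moments} gives
\[
0\leq-2\mu I+\frac{\mu^2}N\int_0^\infty\big(1+s^2-4\alpha p\big)f^2\,dt+o_\varepsilon(1).
\]
An integration by parts gives $\int\alpha pf^2=\int s\psi=\frac12\int s^2f^2$. By Lemma~\ref{lem:1D}(5), $I\leq\mu\xi/(2bN)+o_\varepsilon(1)$. Inserting this into \eqref{eq:DI}, we obtain
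\begin{equation}\label{eq:C1bis}
\lambda'_+\geq\partial_bE-\frac{\iota\,\xi}{2bN}-o(1).
\end{equation}
This is \eqref{eq:C1}, because $\partial_bE=\Theta-\frac g2\Theta'$, $\ N^{-1}=\sqrt b\,\Theta'$ and $\xi^2=b(\Theta+g^2)$.

{\bf Step 3. Positive energies.}
The disc is covered by Theorem~\ref{thm:disc}. Otherwise $\iota<1$, by the isoperimetric inequality. Suppose that $\lambda>0$ and $b\to\infty$. By \eqref{eq:Eup} and \eqref{eq:C1up}, $g=\beta/\sqrt b$ stays bounded and $\Theta(g)\geq-o(1)$.

Since $b\,\partial_bE=E+\gamma/(2N)$ and $\xi^2-\gamma^2=E$, the main term in \eqref{eq:C1bis} equals
\[
\frac Eb\Big(1-\frac1{2N(\gamma+\xi)}\Big)+(1-\iota)\frac\xi{2bN}.
\]
This is a continuous function of $g$. By Lemma~\ref{lem:1D}(5), it is positive on the compact set $\{g\leq0:\Theta(g)\geq0\}$. Hence $\lambda'_+>0$ for large $b$.\qed

\section{Analysis of domains with bounded curvature}\label{sec:flex}

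We prove Theorem~\ref{thm:flex} by adding small bumps at a sequence of scales, in the spirit of Nash's corrugations. The heights of the bumps are chosen so that the ground state spreads along the entire boundary. For another example of irregular Robin asymptotics caused by a rough boundary, see \cite{DP}.

\begin{pro}\label{pro:step}
Let $\Omega$ be smooth and convex, with $0<K_-<\kappa<K_+$. For all large $\gamma$, there is a smooth convex domain $\Omega^\gamma$, with $K_-<\kappa<K_+$, on which
\[
\lambda(b,-\gamma)>\lambda(2b,-\gamma)\quad\text{for }b=\pi/|\Omega^\gamma|.
\]
Moreover, $\Omega^\gamma\to\Omega$ in $C^1$ as $\gamma\to\infty$.
\end{pro}

\begin{proof}
{\bf Step 1. A family of domains.}
Let $K_0=\max\kappa$. Choose $\varepsilon>0$ with $K_1:=K_0+4\varepsilon<K_+$, and $\eta>0$ with $\min\kappa-\eta K_1>K_-$. Given $W\geq1$, choose $H\in C_c^\infty(\R)$ such that
\[
-\eta\leq-H''\leq1,\qquad-H''=1\ \text{ on }[-W,W].
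\]
For this it suffices to take $H''$ even, compactly supported and of integral zero. Let $\operatorname{supp}H\subset[-W',W']$, and let $W''>W'$. We will fix $W$ and then $W''$, independently of $\gamma$.

Take $n=n(\gamma)$ equally spaced points $\sigma_i$ on $\partial\Omega$, with spacing $\ell\sim2W''\gamma^{-1/2}$. For $\theta$ in the simplex $\{\theta_i\geq0,\ \sum\theta_i=1\}$, set
\[
h_\theta(\sigma)=\frac1\gamma\sum_{i=1}^n\frac{\theta_i}{\max_l\theta_l}\big(K_1-\kappa(\sigma_i)\big)H\big(\sqrt\gamma(\sigma-\sigma_i)\big).
\]
The summands have disjoint supports, and $h_\theta\to0$ in $C^1$. Let $\Omega_\theta$ be bounded by $\mathbf r+h_\theta\nu$. Its curvature is $\kappa_\theta=\kappa-h_\theta''+o(1)$, uniformly in $\theta$, and so $K_-<\kappa_\theta<K_+$.

These convex domains have collars of a common width. Thus the constants in Proposition~\ref{pro:two} and in \eqref{eq:Agmon} are uniform. We label the normals to $\partial\Omega_\theta$ by $\sigma$, which is arc length up to a factor $1+o(1)$.

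Let $\lambda_\theta$ and $R_\theta>0$ be the ground state energy and ground state of $\Omega_\theta$ at zero field. If $\theta_i$ is maximal, then $\kappa_\theta=K_1+o(1)$ on $|\sigma-\sigma_i|\leq W\gamma^{-1/2}$. For $W$ large, Proposition~\ref{pro:two} and \eqref{eq:lower} therefore give
\begin{equation}\label{eq:ltheta}
-\gamma^2-C\gamma\leq\lambda_\theta\leq-\gamma^2-(K_0+3\varepsilon)\gamma.
\end{equation}
Fix $\delta>0$ small. If $v$ is supported in $\{t<\delta\}$ over an arc where $h_\theta=0$, Proposition~\ref{pro:two}(1) gives
\begin{equation}\label{eq:barrier}
q_{0,-\gamma}(v)-\lambda_\theta\|v\|^2\geq\varepsilon\gamma\|v\|^2.
\end{equation}

{\bf Step 2. Balancing the masses.}
Let $m_i(\theta)$ be the integral of $R_\theta^2$ over $\{|\sigma-\sigma_i|\leq\ell/2,\ t<\delta/2\}$. Since the ground state is simple, $m_i$ is continuous in $\theta$. By \eqref{eq:Agmon}, $\sum m_i=1-O(e^{-c\gamma})$.

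Suppose that $\theta_i=0$. Then $h_\theta=0$ on $|\sigma-\sigma_i|\leq\ell-W'\gamma^{-1/2}$. Choose a cutoff supported over this arc and in $\{t<\delta\}$, equal to $1$ on the region defining $m_i$. Its tangential derivative can be bounded by $C\sqrt\gamma/(W''-W')$. By \eqref{eq:gs} and \eqref{eq:barrier},
\[
\varepsilon m_i\leq\frac C{(W''-W')^2}(m_{i-1}+m_{i+1})+O(e^{-c\gamma}).
\]
For $W''$ large, this implies $m_i<\max_lm_l$, because $\max_lm_l\geq1/(2n)$.

Hence each $\theta$ belongs to one of the closed sets $\{m_i=\max_lm_l\}$ with $\theta_i>0$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point. Fix such a point $\theta$, and set $\Omega^\gamma=\Omega_\theta$ and $R=R_\theta$. All the $m_i$ are then equal, and so they are comparable to $\gamma^{-1/2}$.

{\bf Step 3. Pointwise bounds.}
We show that, for every sufficiently large fixed $T$,
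\begin{equation}\label{eq:flat}
c_T\sqrt\gamma\leq R\leq C\sqrt\gamma\quad\text{on }\{t\leq T/\gamma\}.
\end{equation}
Let $B_i=\{|\sigma-\sigma_i|\leq\ell/2,\ t\leq T/\gamma\}$. Take $v=\varphi(\sigma)\chi(t)e^{-\gamma t}$, where $\varphi$ is a cutoff at the scale $\ell$, equal to $1$ over $B_i$. Picone's identity, Proposition~\ref{pro:two}(2) and \eqref{eq:ltheta} give
\[
\int|\nabla v-v\nabla\log R|^2dx=q_{0,-\gamma}(v)-\lambda_\theta\|v\|^2\leq C\gamma\|v\|^2\leq C\gamma^{-1/2}.
\]
Thus $\int_{B_i}|\partial_\sigma\log R|^2\leq C_T\gamma^{-1/2}$. By Cauchy--Schwarz, the mean of $\log R$ over $0<t<T/\gamma$ varies by at most $C_T$ along $B_i$.

Harnack's inequality holds up to the boundary at the scale $1/\gamma$, with uniform constants. Indeed, in rescaled boundary coordinates, $e^{\gamma t}R$ solves a uniformly elliptic equation in divergence form with bounded coefficients. It satisfies a Neumann condition, so it extends by reflection. We conclude that
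\begin{equation}\label{eq:Harnack}
\sup_{B_i}R\leq C_T\inf_{B_i}R.
\end{equation}

Taking $T=1$ and using $m_i\leq C\gamma^{-1/2}$, we get $R\leq C\sqrt\gamma$ on the boundary. Since $\Delta R=|\lambda_\theta|R$, the maximum principle and comparison on interior discs give $R\leq C\sqrt\gamma\,e^{-c\gamma d}$. So, for $T$ large, $B_i$ carries at least half of $m_i$. Together with \eqref{eq:Harnack}, this proves \eqref{eq:flat}.

{\bf Step 4. Half a flux quantum and a full one.}
Let $u$ be a ground state at $b=\pi/|\Omega^\gamma|$. Factoring out $R$ gives
\[
\lambda(b,-\gamma)-\lambda_\theta=\int_{\Omega^\gamma}R^2|\Pi(u/R)|^2dx.
\]
On each parallel curve with $t\leq T/\gamma$, the circulation of $b\Ab_0$ is $\pi+O(T/\gamma)$. The magnetic Laplacian on that curve is therefore bounded below by some $c>0$. By \eqref{eq:Agmon}, these curves carry at least half the mass of $u$ when $T$ is large. Using \eqref{eq:flat}, we get
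\[
\lambda(b,-\gamma)\geq\lambda_\theta+c.
\]
The circulation of $2b\Ab_0$ along the boundary is $2\pi$. So there is a single-valued function $e^{i\vartheta}$ on the collar with $|\nabla\vartheta-2b\Ab_0|\leq Ct$. The trial function $\chi Re^{i\vartheta}$ gives
\[
\lambda(2b,-\gamma)\leq\lambda_\theta+C\gamma^{-2}.
\]
For large $\gamma$, these two bounds prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Starting from $\Omega_0$, apply Proposition~\ref{pro:step} repeatedly with the same $K_\pm$. This gives domains $\Omega_j$ and parameters $\beta_j\leq-j$ and $b_j=\pi/|\Omega_j|$.

For fixed parameters, $\lambda$ is continuous under $C^1$ perturbations of the boundary. So the strict inequality obtained at stage $j$ holds on a $C^1$ neighborhood of $\Omega_j$. Take the later perturbations so small that the boundary parametrizations converge in $C^1$, and that the limit $\Omega$ lies in all these neighborhoods and in the prescribed neighborhood of $\Omega_0$. The bounds $K_-\leq\kappa\leq K_+$ pass to the limit almost everywhere. Hence $\Omega$ is uniformly convex and $C^{1,1}$.
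\end{proof}

\end{document}
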